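\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OSy}{\mathcal{OS}y}
\newcommand{\Gfg}{\Gamma_{\mathrm{fg}}}

\begin{document}
\title[Smooth classification of operator systems and spaces]{An elementary
smooth classification of finitely generated operator systems and spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argerami, Coskey, Kalantar, Kennedy, Lupini, and Sabok proved that the
classification of finitely generated operator systems is smooth. We give a
short proof of their theorem, based on the Bolzano--Weierstrass theorem and a
dimension count. The invariant of an operator system is the list of finite
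systems of strict rational norm inequalities that have a solution in it. The
same argument applies to operator spaces and unital operator spaces, and it
shows that in all three cases a finitely generated object is determined by
its universal theory in continuous logic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An operator system is a norm-closed space of Hilbert space operators that
contains the identity and is stable under adjoints. It is finitely generated
exactly when it has finite dimension. The subject goes back to Arveson
\cite{Arv69}, who much later classified the operator systems that act on
finite-dimensional Hilbert spaces \cite{Arv10}.

Two operator systems are \emph{completely order isomorphic} if there is a
unital linear bijection between them which, together with its inverse, is
completely positive. We need just one fact about this notion. For unital
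linear maps between operator systems, complete positivity is equivalent to
complete contractivity \cite[Propositions 2.11 and 3.6]{Pau}. Hence a complete
order isomorphism is the same thing as a unital complete isometry that is
onto.

An equivalence relation on a standard Borel space is \emph{smooth} if there
is a Borel map into a Polish space whose nonempty fibers are the equivalence
classes. Isomorphism of separable operator systems is far from smooth, being
equivalent in complexity to a universal orbit equivalence relation
\cite{EFPRTT,Sab}. In contrast, the main theorem of Argerami, Coskey,
Kalantar, Kennedy, Lupini, and Sabok \cite[Theorem 4.1]{ACKKLS} states that it
becomes smooth on the finitely generated systems.

Two proofs appear in \cite{ACKKLS}. The first, modeled on
\cite[Chapter 21]{Pis}, makes the isomorphism classes of each dimension into a
compact metric space. It uses Auerbach bases, the Arzel\`a--Ascoli theorem,
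ultraproducts, and Borel selections of a basis and of the coordinates of the
unit. The second develops a Gromov--Hausdorff distance for metric structures
with compact domains of quantification, and shows that these structures are
classified by their universal theories.

In this paper we prove the theorem directly. We record which finite systems of
inequalities
\[
a<\|A_0\otimes 1+A_1\otimes x_1+\dots+A_N\otimes x_N\|<b
\]
with rational data can be solved in a given operator system. This record is
Borel because the inequalities are strict. If every such system solvable in
$X$ is solvable in $Y$, then one convergent subsequence copies a basis of $X$
into $Y$, and so embeds $X$ in $Y$. When there are embeddings in both
directions, they are onto for reasons of dimension.

The idea of classifying a space by its finite configurations is due to Gromov
\cite{Gro}, whose distance matrices classify compact metric spaces; see
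\cite[Theorem 14.2.1]{Gao} and \cite[Section 1]{MR}. Rosendal and Zielinski
extended it to compact metric structures \cite[Theorem 12]{RZ}. Our invariant
is a linear version of Gromov's, and it can also be read off from the
universal theory used in \cite[Section 5]{ACKKLS}. Passing to a limit along a
basis is a standard step, which occurs in \cite[Lemma 4.2]{ACKKLS}. For Banach
spaces, the relation between finite norm data and finite representability is
studied in \cite{CDDK}.

Our contribution is the shortcut that linearity permits. To use the theorem
of Gromov, Rosendal, and Zielinski here, one would code unit balls as compact
structures in a Borel way and then recover linear maps from isomorphisms of
those structures. The usual proof of that theorem also needs a diagonal
argument along a dense sequence, and the surjectivity of isometric
self-embeddings of compact spaces. All of these steps disappear below, as do
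the space of isomorphism classes, the selection theorems, and the model
theory. In exchange, our proof concerns linear structures only and does not
recover the general statement \cite[Proposition 5.3]{ACKKLS}.

Section \ref{sec:par} describes the coding of operator systems. Section
\ref{sec:fg} proves the theorem. Section \ref{sec:further} deduces the
remaining assertions of \cite[Corollaries 5.5--5.7]{ACKKLS}, which concern
operator spaces and universal theories. Throughout, a bar denotes a finite
tuple, and $M_n(X)$ is identified with $M_n(\mathbb{C})\otimes X$.

\section{Parametrizing operator systems}\label{sec:par}

We use the parametrization $\Gamma$ of \cite{ACKKLS}. Fix a separable
infinite-dimensional Hilbert space $H$, and give $B(H)$ the standard Borel
structure of the weak operator topology. Let $\Gamma=B(H)^{\mathbb{N}}$. A
sequence $\gamma\in\Gamma$ codes the smallest operator system $\OSy(\gamma)$
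that contains all its terms.

Let $\mathcal{V}$ be the countable set of formal $\mathbb{Q}(i)$-linear
combinations of $1,t_1,t_1^*,t_2,t_2^*,\dots$. Substituting $\gamma_j$ for
$t_j$ in the elements $p\in\mathcal{V}$ gives a dense set of points
$p(\gamma)$ in $\OSy(\gamma)$. For every $Q\in M_n(\mathcal{V})$,
\begin{equation}\label{eq:borel}
\text{the function }\gamma\mapsto\|Q(\gamma)\|\text{ is Borel.}
\end{equation}
Indeed, it is the supremum of the Borel functions
$|\langle Q(\gamma)\xi,\eta\rangle|$, where $\xi,\eta$ run over a countable
dense subset of the unit ball of $H^n$.

Let $\Gfg$ be the set of codes of finitely generated systems. A code $\gamma$
lies in $\Gfg$ exactly when, for some $m$, all its terms belong to the system
generated by $\gamma_1,\dots,\gamma_m$. Writing $\mathcal{V}_m$ for the part
of $\mathcal{V}$ in the first $m$ variables, this reads
\[
\exists m\ \forall k\ \forall l\ \exists p\in\mathcal{V}_m\quad
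\|\gamma_k-p(\gamma)\|<1/l .
\]
So $\Gfg$ is a Borel set by \eqref{eq:borel}.

\begin{remark}
Property \eqref{eq:borel} is all that we use about the Borel structure. In the
parametrizations $\Xi$, $\widehat{\Xi}$, and $\widehat{\Gamma}_N$ of
\cite{ACKKLS}, a code again names generators whose rational matrix
combinations have norms that are Borel functions of the code. Our proof
therefore applies to each of them as it stands.
\end{remark}

\section{The classification of finitely generated operator systems}
\label{sec:fg}

\begin{theorem}[{\cite[Theorem 4.1]{ACKKLS}}]\label{thm:main}
Complete order isomorphism is a smooth equivalence relation on the space
$\Gfg$ of finitely generated operator systems.
\end{theorem}

We begin with the invariant. A \emph{pencil} in $N$ variables is an expression
\[
P=A_0\otimes 1+A_1\otimes t_1+\dots+A_N\otimes t_N ,
\]
where $A_0,\dots,A_N\in M_n(\mathbb{C})$ for some $n$. It is \emph{rational}
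if all the entries of these matrices lie in $\mathbb{Q}(i)$. For an operator
system $X$ and $\bar{x}\in X^N$, substitution gives $P(\bar{x})\in M_n(X)$.
The number $\|P(\bar{x})\|$ depends continuously on the $A_j$ and the $x_j$.

\begin{definition}
A \emph{condition} in $N$ variables is an inequality $a<\|P\|<b$, where
$a,b\in\mathbb{Q}$ and $P$ is a rational pencil in $N$ variables. A
\emph{test} is a nonempty finite set of conditions in the same number $N$ of
variables. An operator system $X$ \emph{passes} the test if some
$\bar{x}\in X^N$ satisfies all of its conditions. We write $\mathcal{T}$ for
the countable set of all tests, and $T(X)\subseteq\mathcal{T}$ for the set of
those that $X$ passes.
\end{definition}

\begin{lemma}\label{lem:embed}
Let $X$ and $Y$ be finite-dimensional operator systems. Then
$T(X)\subseteq T(Y)$ if and only if there is a unital complete isometry from
$X$ into $Y$.
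\end{lemma}

\begin{proof}
A unital complete isometry carries a solution of a test to a solution of the
same test. Conversely, suppose that $T(X)\subseteq T(Y)$. Fix a basis
$\bar{x}=(x_1,\dots,x_N)$ of $X$, and list all the conditions that $\bar{x}$
satisfies. The first $k$ of them form a test that $X$ passes, so they have a
solution $\bar{y}^{(k)}\in Y^N$. Each listed condition then holds at
$\bar{y}^{(k)}$ for all large $k$. This says that
\[
\|P(\bar{y}^{(k)})\|\longrightarrow\|P(\bar{x})\|
\quad\text{for every rational pencil }P.
\]
Taking $P=t_j$ for $j=1,\dots,N$ shows that the sequence $(\bar{y}^{(k)})$ is
bounded. As $Y$ is finite-dimensional, a subsequence converges to some
$\bar{y}\in Y^N$. Thus
\begin{equation}\label{eq:same}
\|P(\bar{y})\|=\|P(\bar{x})\|
\end{equation}
for all rational pencils, and by continuity for all pencils.

Let $\phi\colon X\to Y$ be the linear map with $\phi(x_j)=y_j$. Every element
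of $M_n(X)$ has the form $\sum_jA_j\otimes x_j$, so $\phi$ is a complete
isometry by \eqref{eq:same}. Write $1=\sum_jc_jx_j$. The scalar pencil
$1-\sum_jc_jt_j$ vanishes at $\bar{x}$, hence at $\bar{y}$ by \eqref{eq:same}.
Therefore $\phi(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\gamma\mapsto T(\OSy(\gamma))$ is a Borel map from $\Gfg$ to the
Cantor space $2^{\mathcal{T}}$ whose nonempty fibers are the isomorphism
classes.

Isomorphic systems pass the same tests. Conversely, if $X$ and $Y$ are
finite-dimensional and $T(X)=T(Y)$, then Lemma \ref{lem:embed} gives unital
complete isometries in both directions. So $\dim X=\dim Y$, and both maps are
onto. They are therefore complete order isomorphisms.

Now fix a test $\tau$ in $N$ variables. Its solutions form an open subset of
$\OSy(\gamma)^N$. Hence $\OSy(\gamma)$ passes $\tau$ if and only if
$(p_1(\gamma),\dots,p_N(\gamma))$ is a solution for one of the countably many
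tuples $\bar{p}\in\mathcal{V}^N$. For fixed $\bar{p}$ this is a Borel property
of $\gamma$ by \eqref{eq:borel}, because $P(\bar{p})$ is a matrix over
$\mathcal{V}$ for each pencil $P$ in $\tau$. So every coordinate of our map is
Borel.
\end{proof}

\section{Operator spaces and universal theories}\label{sec:further}

\subsection{The classification of finitely generated operator spaces}

A sequence $\gamma\in\Gamma$ also codes an operator space, the closed span of
its terms. It codes a unital operator space as well, the closed span of its
terms and $1$. For an operator space $X$ we define $T(X)$ using only pencils
with $A_0=0$. For a unital operator space we use all pencils.

\begin{theorem}\label{thm:spaces}
The invariant $T$ is Borel, and it classifies finitely generated operator
spaces up to complete isometry and finitely generated unital operator spaces
up to unital complete isometry. Both relations are therefore smooth.
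\end{theorem}

\begin{proof}
For unital operator spaces, delete the symbols $t_j^*$ from $\mathcal{V}$.
Sections \ref{sec:par} and \ref{sec:fg} then apply unchanged, since the
surjective unital complete isometry was constructed there without using
adjoints. For operator spaces, also delete the symbol $1$ from $\mathcal{V}$,
take $A_0=0$ throughout, and omit the verification that $\phi(1)=1$ in Lemma
\ref{lem:embed}. (That lemma is trivial when $X=\{0\}$.)
\end{proof}

\subsection{Classification by universal sentences}

Operator systems and operator spaces are structures in the continuous
languages of \cite[Appendix B]{GS}. For unital operator spaces one adds a
constant for the unit to the language of operator spaces. In each case the
unit ball is a domain of quantification, and $\|P(\bar{x})\|$ is a
quantifier-free formula for each pencil $P$ allowed in the definition of $T$;
see also \cite[Example 3.9]{Sin}. A sentence is \emph{universal} if it
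consists of $\sup$ quantifiers followed by a quantifier-free formula.

\begin{corollary}
Let $X$ and $Y$ be finitely generated, and suppose that both are operator
systems, both are operator spaces, or both are unital operator spaces. Then
$X$ and $Y$ are isomorphic, in the corresponding sense above, if and only if
every universal sentence takes the same value in $X$ as in $Y$.
\end{corollary}

\begin{proof}
Isomorphisms preserve the values of sentences. For the converse, let $\tau$ be
a test with conditions $a_k<\|P_k\|<b_k$ for $k\le m$. For $R\in\mathbb{N}$,
consider the universal sentence
\[
\sup_{\|x_1\|,\dots,\|x_N\|\le1}\ \max\Bigl\{0,\ \min_{k\le m}
\min\bigl\{\|P_k(R\bar{x})\|-a_k,\ b_k-\|P_k(R\bar{x})\|\bigr\}\Bigr\}.
\]
A space passes $\tau$ exactly when this sentence has a positive value in it
for some $R$. So if $X$ and $Y$ agree on universal sentences, then
$T(X)=T(Y)$. The proof of Theorem \ref{thm:main}, or Theorem
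\ref{thm:spaces}, now gives an isomorphism.
\end{proof}

\end{document}
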